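\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
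\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Exact Boundary Control of Ericksen-Leslie]{On exact boundary controllability of Ericksen-Leslie system in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified Ericksen-Leslie system in a bounded smooth planar domain. The velocity satisfies the no-slip condition on the whole boundary, and the only control is the boundary value of the director. We prove that every finite energy state whose director is planar, with a single-valued angle, can be steered exactly to rest, with a constant director, in an arbitrarily short time. Equivalently, the two-dimensional viscous resistive MHD system with no-slip walls is globally null controllable in small time by the boundary value of the magnetic potential alone. For $\mathbb S^2$-valued directors we prove that the constant states can be reached exactly in small time from nearby states, although the linearized system is not controllable, and in large time from all regular states whose director lies in a closed hemisphere.
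\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the control of a nematic liquid crystal flow through the anchoring of its molecules at the wall. Let $\Omega\subset\R^2$ be a bounded, connected, smooth domain, $\Gamma=\partial\Omega$, $Q_T=\Omega\times(0,T)$ and $\Gamma_T=\Gamma\times(0,T)$. The velocity $\bu:Q_T\to\R^2$, the pressure $P$ and the director $\bd:Q_T\to\Sp^2$ satisfy the simplified Ericksen-Leslie system
\begin{equation}\label{EL}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla P=-\lambda\dv(\nabla\bd\odot\nabla\bd),\qquad \dv\bu=0,\\
\bd_t+\bu\cdot\nabla\bd=\mu(\Delta\bd+|\nabla\bd|^2\bd),
\end{cases}
\end{equation}
where $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$, together with
\begin{align}
(\bu,\bd)&=(0,\bh)\quad\text{on }\Gamma_T,\label{BC}\\
(\bu,\bd)&=(\bu_0,\bd_0)\quad\text{at }t=0.\label{IC}
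\end{align}
The map $\bh:\Gamma_T\to\Sp^2$ is the control. No external force acts on the fluid, and no fluid crosses or slips along the wall.

Lin \cite{Lin} introduced \eqref{EL} as a reduction of the theory of Ericksen \cite{Er} and Leslie \cite{Le}, and Lin-Liu \cite{LL} analyzed its Ginzburg-Landau relaxation. In dimension two, global weak solutions with finitely many singular times were constructed by Lin-Lin-Wang \cite{LLW} and Hong \cite{Ho}, and singularities do occur \cite{LLWWZ}. Optimal boundary control was studied by Cavaterra-Rocca-Wu \cite{CRW} for the relaxed system and by Liu-Wang-Zhang-Zhou \cite{LWZZ} for \eqref{EL}--\eqref{IC}. The latter paper, which is our starting point, obtains global strong solutions when $\bd_0$ and $\bh$ take values in the closed hemisphere $\Sp^2_+=\{y\in\Sp^2:y^3\ge0\}$. It then proves existence and first order conditions for a control that minimizes a distance to given targets.

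Such results select the best of the reachable states, but they do not tell which states are reachable. We address two questions that underlie them:
\begin{itemize}
\item[(i)] Can the anchoring alone bring a moving liquid crystal \emph{exactly} to rest in a prescribed uniform orientation?
\item[(ii)] Can this be done in an arbitrarily short time, however large the initial velocity is?
\end{itemize}

Let $\bH$ and $\bV$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence free vector fields in $\Omega$. We call a director \emph{planar} if $\bd=(\cos\theta,\sin\theta,0)$ with a real function $\theta$. When $\Omega$ is simply connected, every $H^1$ map into the equator has this form with $\theta\in H^1$ \cite{BZ}. For planar directors and $\nu=\mu=\lambda=1$, the system becomes
\begin{equation}\label{PL}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\Delta\bu+\nabla P=-\Delta\theta\,\nabla\theta,\qquad\dv\bu=0,\\
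\theta_t+\bu\cdot\nabla\theta=\Delta\theta,\\
(\bu,\theta)=(0,g)\ \text{ on }\Gamma_T,\qquad(\bu,\theta)|_{t=0}=(\bu_0,\theta_0).
\end{cases}
\end{equation}
This is also the incompressible MHD system for the magnetic field $\nabla^\perp\theta=(-\partial_2\theta,\partial_1\theta)$.

Our main result, Theorem \ref{main}, answers both questions for planar directors. \emph{For every $T>0$ and every $(\bu_0,\theta_0)\in\bH\times H^1(\Omega)$ there is a boundary value $g$, smooth for $t>0$, such that the solution of \eqref{PL} satisfies}
\[
\bu(T)=0,\qquad\theta(T)=0 .
\]
There is no smallness assumption and no geometric condition on $\Omega$. For $\Sp^2$-valued directors we obtain the same conclusion for data close to a constant state (Theorem \ref{local}) or close to any smooth planar state (Corollary \ref{near}). We also answer (i) for all data in the hemisphere class of \cite{LWZZ} with smooth boundary trace, using controls that are admissible there (Theorem \ref{hemi}).

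There are three main difficulties.
\begin{itemize}
\item[1)] In the linearization at a constant state the velocity does not feel the control. It can be reached only through the quadratic stress. In Section 3 we use this stress to produce forces that solve the heat equation, and we prove that such forces control the Stokes system.
\item[2)] The container is closed, so a large velocity cannot be flushed out of it. In Section 2 we use a very large director gradient, of size $\Lambda$, as a brake. A multiplier identity shows that a suitable modulation of the anchoring then reduces any finite energy perturbation to size $\exp(-\Lambda^{0.9997})$.
\item[3)] The brake must be released in a short time. This makes the gradient change sign, a configuration that is prone to the tearing instability \cite{FKR}. A weighted energy estimate bounds the resulting amplification by $\exp(\Lambda^{107/108+o(1)})$, which is less than what was gained.
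\end{itemize}

We know of no earlier controllability result for \eqref{EL}. For the harmonic map heat flow without a fluid, see Liu \cite{Liu}, Coron-Xiang \cite{CX} and Xiang \cite{Xi}. Question (ii) is modeled on the problem of J.-L. Lions \cite{Li2} for the Navier-Stokes equations, in which the velocity is controlled on a part of the boundary. Coron \cite{Co} and Coron-Marbach-Sueur \cite{CMS} treated Navier slip walls, and Coron-Marbach-Sueur-Zhang \cite{CMSZ} treated no-slip walls in a rectangle with the help of a small distributed force. For viscous resistive MHD, Badra \cite{Ba} proved local exact controllability, and Rissel-Wang \cite{RW} proved small-time global approximate controllability with slip conditions. In all these works a control acts on the velocity. Nersesyan-Rissel \cite{NR} and Rissel \cite{Ri} steer Boussinesq flows approximately by an interior heat source alone, on the torus and in a channel with slip walls.

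Several known ideas enter the proofs. Working near a nontrivial trajectory that starts and ends at zero is Coron's return method \cite{Co}; see Coron-Lissy \cite{CL} for its use when the linearization is not controllable. The energy in Section \ref{sec:ref} is of energy-Casimir type \cite{HMRW}. The enhancement of dissipation by a large skew operator is in the spirit of Constantin-Kiselev-Ryzhik-Zlato\v s \cite{CKRZ}. In Section 3 we pass from waves to heat by transmutation \cite{Mi,EZ}, exploit the resonance in a cascade of wave equations with equal speeds as in \cite{Al,DLL}, and iterate in time as Lebeau-Robbiano \cite{LR} do.

As in \cite{LWZZ}, we take $\nu=\mu=\lambda=1$ from now on. The equality $\nu=\mu$ is used in an essential way in Lemma \ref{cascade}.

\section{Global approximate controllability}

Set $X_T=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))\subset C([0,T],H^1(\Omega))$. By a solution of \eqref{PL} we mean a weak solution with $\bu\in C([0,T],\bH)\cap L^2(0,T;\bV)$ and $\theta\in X_T$. The goal of this section is the following theorem.

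\begin{theorem}\label{approx}
Let $T,\varepsilon>0$ and $(\bu_0,\theta_0)\in\bH\times H^1(\Omega)$. There is $g\in C^\infty(\Gamma\times(0,T])$, which is the trace of a function in $X_T$ with initial value $\theta_0$ and vanishes near $t=T$, such that the solution of \eqref{PL} satisfies
\[
\|\bu(T)\|_{L^2}+\|\theta(T)\|_{H^1}\le\varepsilon .
\]
If $\theta_0\in C^\infty(\overline\Omega)$, then one can take $g\in C^\infty(\Gamma\times[0,T])$.
\end{theorem}

\subsection{Two standard lemmas}
We use freely Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}$, and the fact that $\Delta\theta\nabla\theta-\dv(\nabla\theta\otimes\nabla\theta)$ is a gradient. We write $\sE$ for an extension operator from $\Omega$, or from an interval, that is bounded on every $H^k$, $k\ge0$.

\begin{lemma}\label{wp}
For $\bu_0\in\bH$ and $\chi\in X_T$, the problem \eqref{PL} with $\theta_0=\chi(0)$ and $g=\chi|_{\Gamma_T}$ has a unique solution, and it depends continuously on $(\bu_0,\chi)$.
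\end{lemma}

\begin{proof}
Apply Galerkin's method to $\bu$ and $\varphi=\theta-\chi$. Testing with $\bu$ and $-\Delta\varphi$ gives
\begin{multline*}
\frac12\frac d{dt}\int_\Omega(|\bu|^2+|\nabla\varphi|^2)+\int_\Omega(|\nabla\bu|^2+|\Delta\varphi|^2)\\
=\int_\Omega\big((\chi_t-\Delta\chi)\Delta\varphi-\Delta\chi\;\bu\cdot\nabla\theta\big).
\end{multline*}
Ladyzhenskaya's and Gronwall's inequalities yield global bounds. The quadratic terms are $\dv(\bu\otimes\bu+\nabla\theta\otimes\nabla\theta)$ and $\bu\cdot\nabla\theta$, and $\bu,\nabla\theta\in L^4(Q_T)$. Hence the same inequalities control the difference of two solutions, as for the two-dimensional Navier-Stokes equations.
\end{proof}

The next lemma switches off a solution of the heat equation.

\begin{lemma}\label{cut}
Let $D$ be $\Omega$ or a bounded interval, let $0<\tau\le1$, and let $\Theta$ be a smooth solution of the heat equation on $\overline D\times(0,\tau]$. There is another smooth solution $\widetilde\Theta$, equal to $\Theta$ for $t\le\tau/4$ and to $0$ for $t\ge3\tau/4$, such that for every $k$ and some $k'=k'(k)$,
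\[
\|\widetilde\Theta\|_{C^k(\overline D\times[\tau/4,\tau])}\le e^{C_k/\tau}\|\Theta\|_{C^{k'}(\overline D\times[\tau/4,\tau])}.
\]
\end{lemma}

\begin{proof}
Take a ball $D'\supset\overline D$. The Dirichlet heat equation in $D'$ is null controllable in time $\tau/4$ from any open subset, with cost $e^{C/\tau}$ \cite{FI,FZ}. Choose a control region at positive distance from $\overline D$. We obtain operators $S(t)$ on $L^2(D')$ such that $S(0)=I$, $S(\tau/4)=0$, $\|S(t)\|\le e^{C/\tau}$, and $S(t)f$ solves the heat equation near $\overline D$. Let $\rho(t)$ be a cut-off function equal to $1$ for $t\le\tau/4$ and to $0$ for $t\ge\tau/2$, and put
\[
\widetilde\Theta(t)=\rho(t)\Theta(t)-\int_0^{\tau/4}S(t')\,\sE(\rho'\Theta)(t-t')\,dt'.
\]
Time derivatives of the integral fall on $\rho'\Theta$. Space derivatives are then bounded by interior elliptic estimates near $\overline D$.
\end{proof}

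\subsection{A growing reference solution}\label{sec:ref}
After a translation, $\overline\Omega\subset\{x_1<0\}$. Let $m$ be a large parameter, and set
\[
T_0=T/2,\quad\gamma=m^2,\quad\Lambda=e^{\gamma T_0},\quad b=e^{mx_1},\quad\Theta=m^{-1}e^{\gamma t}b,\quad J=\gamma-\Delta .
\]
Then $(0,\Theta)$ solves the differential equations in \eqref{PL}, and $J\Theta=0$.

In this section $A\lesssim B$ means $A\le Ce^{Cm}B$, where $C$ depends only on $\Omega$, $T$ and the initial data. Thus $1\lesssim b\le1$ in $\Omega$ and $\gamma\lesssim1$. Since $\Lambda=e^{m^2T_0}$, \emph{the factor $Ce^{Cm}$ is smaller than any fixed positive power of $\Lambda$ for large $m$.} We always assume that $m$ is large enough.

Let $\|\Phi\|_1^2=\int_\Omega(|\nabla\Phi|^2+\gamma|\Phi|^2)$ and $H^2_N=\{\Phi\in H^2(\Omega):\partial_n\Phi=0\text{ on }\Gamma\}$. For $z=(U,\Phi)$ we use the spaces and norms
\begin{align*}
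\cH&=\bH\times H^1(\Omega),&\|z\|^2&=\|U\|_{L^2}^2+\|\Phi\|_1^2,\\
\cV&=\bV\times H^2_N,&\|z\|_\cV^2&=\|\nabla U\|_{L^2}^2+\gamma\|U\|_{L^2}^2+\|J\Phi\|_{L^2}^2\ge\gamma\|z\|^2 .
\end{align*}
We identify $\cH$ with its dual. Then $\cV'=\bV'\times L^2(\Omega)$, where $f\in L^2$ acts on $\Phi\in H^2_N$ by $\int fJ\Phi$. Let $A:\cV\to\cV'$ be the Riesz isomorphism.

On $[0,T_0]$ we impose $\partial_n\theta=\partial_n\Theta$ on $\Gamma$. With $\varphi=\theta-\Theta$, the force $-\Delta\theta\nabla\theta$ equals $J\varphi\nabla\theta$ up to a gradient, and $\varphi_t-\Delta\varphi+\bu\cdot\nabla\theta=0$. When we test with $\bu$ and $J\varphi$, the coupling terms cancel. So this problem has a global solution, as in Lemma \ref{wp}, and $\|(\bu,\varphi)(t)\|$ does not increase. In particular
\begin{equation}\label{start}
\|(\bu,\varphi)(T_0)\|\lesssim1 .
\end{equation}

On $[T_0,T_1]$, where $T_1=T_0+\gamma^{-1}\log2$, we use the time $s\in[0,1/\gamma]$ given by $1+\gamma s=e^{\gamma(t-T_0)}$, and we write
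\[
\bu=(1+\gamma s)U,\qquad\theta=(1+\gamma s)\big(\Lambda m^{-1}b+\ell+\Phi\big),\qquad\partial_n\Phi=0\ \text{ on }\Gamma .
\]
The function $\ell$ is now the control. It is of class $H^1$ in $s$, with values in
\[
\cK=\{\ell\in H^2(\Omega):J\ell=0\}.
\]
With $z=(U,\Phi)$, $\Psi=\Phi+\ell$ and $a(s)=(1+\gamma s)^{-1}\in[\frac12,1]$, the equations become
\begin{equation}\label{NL}
z_s+a(s)Az+\Lambda Lz+N(z,\ell)=-(0,\ell_s),
\end{equation}
where
\[
Lz=(-bJ\Phi\,\be_1,\ bU_1),\qquad N(z,\ell)=(U\cdot\nabla U-J\Phi\,\nabla\Psi,\ U\cdot\nabla\Psi).
\]
The operator $L$ is skew-symmetric. Integrating by parts, and using $J\Phi=J\Psi$, we find
\begin{equation}\label{LN}
\|Lz\|_{\cV'}\lesssim\|z\|,\qquad\langle N,z\rangle=0,\qquad\|N\|_{\cV'}\lesssim\|U\|_{L^4}^2+\|\nabla\Psi\|_{L^4}^2 .
\end{equation}
On an interval $I$ put $\tn z=\sup_I\|z\|+\|z\|_{L^2(I;\cV)}$. If $I$ starts at $s_0$ and $\ell(s_0)=0$, then \eqref{NL} has a unique solution for each $z(s_0)\in\cH$. With $M=\|z(s_0)\|+\|\ell_s\|_{L^2(I;H^2)}$, it satisfies
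\begin{equation}\label{EN}
\tn z+\|(U,\nabla\Psi)\|_{L^4(\Omega\times I)}\lesssim M,\qquad\|N\|_{L^2(I;\cV')}\lesssim M^2 .
\end{equation}
The bound for $\tn z$ also holds for the linear system
\begin{equation}\label{LIN}
z_s+a(s)Az+\Lambda Lz=-(0,\ell_s).
\end{equation}
In both systems $\|z\|$ does not increase where $\ell=0$. Every solution of \eqref{NL} gives a solution of \eqref{PL} in which $g$ is the trace of $\theta$.

\subsection{Resolvent estimates}
The following lemma is the core of the braking argument. Its functions are complex valued, and pairings are antilinear in the second variable.

\begin{lemma}\label{res}
Let $\omega\in\R$ and $y=(U,\Phi)\in\cV$.
\begin{itemize}
\item[(a)] If $(i\omega+L)y=f+f'$ with $f\in\cV'$, $f'\in\cH$, then for $0<\delta\le1$,
\[
\|y\|\lesssim\delta\|y\|_\cV+\delta^{-1}\|f\|_{\cV'}+\|f'\|+\delta^{-2}\|\Phi\|_{H^{1/2}(\Gamma)} .
\]
\item[(b)] $\|U\|_{L^2}\lesssim\|(i\omega+L)y\|_{\cV'}^{1/18}\,\|y\|_\cV^{17/18}$.
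\item[(c)] $|\omega|\,\big|\|U\|_{L^2}^2-\|\Phi\|_1^2\big|\le\|(i\omega+L)y\|_{\cV'}\|y\|_\cV$.
\end{itemize}
\end{lemma}

\begin{proof}
For (c), pair $(i\omega+L)y$ with $(U,-\Phi)$. The contribution of $L$ is real, so the imaginary part gives the claim.

For (a), put $r=\delta\|y\|_\cV+\delta^{-1}\|f\|_{\cV'}+\|f'\|$. We may assume $r\le\|y\|$. Pairing the equation with $y$ and using \eqref{LN}, we obtain
\begin{equation}\label{om}
\delta|\omega|\,\|y\|\lesssim r\le\|y\| .
\end{equation}

\emph{Step 1. If $\Phi\in H^2_0(\Omega)$, then $\|y\|\lesssim r$.} We denote by $\cE$ any quantity with $|\cE|\lesssim r\|y\|$. Set $\eta=\Phi/b\in H^2_0$. Then $bJ\Phi=-\dv(b^2\nabla\eta)$ and $\|\Phi\|_1^2=\int b^2|\nabla\eta|^2$. The first component of the equation gives
\begin{equation}\label{first}
\Big|i\omega\int U\cdot\overline{Y}+\int\dv(b^2\nabla\eta)\,\overline{Y_1}\Big|\lesssim r\big(\|Y\|_{L^2}+\delta\|Y\|_{H^1}\big),\qquad Y\in\bV .
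\end{equation}
The second component says that $q:=i\omega\eta+U_1$ is the sum of a function with $L^2$ norm $\lesssim\delta r$ and a function with $H^1$ norm $\lesssim r$. Hence $\|q\|_{L^2}\lesssim r$, and $\int Y\cdot\nabla\bar q=\cE$ whenever $Y\in H^1_0$ and $\|Y\|_{L^2}+\delta\|Y\|_{H^1}\lesssim\|y\|$. We use three test functions in \eqref{first}.

First take $Y=\nabla^\perp(x_2\eta)$. We have $i\omega\bar\eta=\bar U_1-\bar q$, and $\nabla^\perp(x_2U_1)=-U_1\be_1-x_2\partial_2U$ because $\dv U=0$. Therefore
\[
\operatorname{Re}\ i\omega\int U\cdot\overline Y=\tfrac12\|U\|_{L^2}^2-\|U_1\|_{L^2}^2+\cE .
\]
Since $b$ does not depend on $x_2$ and $\eta\in H^2_0$,
\[
\operatorname{Re}\int\dv(b^2\nabla\eta)\overline{Y_1}=\operatorname{Re}\int b^2\nabla\eta\cdot\nabla(\bar\eta+x_2\partial_2\bar\eta)=\tfrac12\|\Phi\|_1^2+\|b\,\partial_2\eta\|_{L^2}^2 .
\]
Adding these identities gives
\begin{equation}\label{I}
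\tfrac12\|y\|^2+\|b\,\partial_2\eta\|_{L^2}^2-\|U_1\|_{L^2}^2=\cE .
\end{equation}
Choose $\omega_0>0$, depending only on $\Omega$ and $m$, with $\omega_0^{-1}\lesssim1$ and $8\omega_0^2\|\eta\|_{L^2}^2\le\|y\|^2$. If $|\omega|\le\omega_0$, then $\|U_1\|^2_{L^2}\le\frac14\|y\|^2+2\|q\|_{L^2}^2$, and \eqref{I} gives $\|y\|\lesssim r$. So assume $|\omega|>\omega_0$.

Next take $Y=U$. Integrating by parts and inserting $U_1=q-i\omega\eta$, we get $\omega(\|U\|_{L^2}^2-\|\Phi\|_1^2)=\cE$. Thus $\frac12\|y\|^2=\|U\|_{L^2}^2+\cE$, and \eqref{I} yields
\begin{equation}\label{II}
\|\partial_2\eta\|_{L^2}^2\lesssim r\|y\| .
\end{equation}

Finally let $Z=\sP(\eta\be_1)=\eta\be_1-\nabla p$, where $\sP$ is the Leray projection. Then
\[
Z\in H^2\cap\bH,\quad\Delta Z_1=\partial_2^2\eta,\quad\|Z\|_{H^1}\lesssim\|y\|,\quad\|Z\|_{L^2}\le\|\eta\|_{L^2}\lesssim\|\partial_2\eta\|_{L^2}.
\]
Near each component of $\Gamma$, write $Z=\nabla^\perp\zeta$ with $\zeta=0$ on that component, and cut off $\zeta$ in a layer of width comparable to $\delta^2$. This is Kato's corrector \cite{Ka}. It gives $Y\in\bV$ with
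\[
\|Y-Z\|_{L^2}\le C\delta\|Z\|_{H^1},\qquad\|Y\|_{H^1}\le C\delta^{-1}\|Z\|_{H^1}.
\]
By \eqref{om}, $\delta\|i\omega U+\dv(b^2\nabla\eta)\be_1\|_{L^2}\lesssim r$. So \eqref{first} implies
\[
i\omega\int U\cdot\overline Z+\int\dv(b^2\nabla\eta)\overline{Z_1}=\cE .
\]
The first term is $i\omega\int U_1\bar\eta=\|U_1\|_{L^2}^2+\cE$. Using $\partial_1Z_1=-\partial_2Z_2$, the second term is
\[
\int\eta\big(b^2\partial_2^2\bar\eta+(b^2)'\partial_1\overline{Z_1}\big)=-\|b\,\partial_2\eta\|_{L^2}^2+\int(b^2)'\,\partial_2\eta\,\overline{Z_2}=\cE,
\]
by \eqref{II}. Hence $\|U_1\|_{L^2}^2=\cE$, and \eqref{I} gives $\|y\|\lesssim r$.

\emph{Step 2. The general case of (a).} Put $\beta=\|\Phi\|_{H^{1/2}(\Gamma)}$. The standard lifting of the Cauchy data $(\Phi|_\Gamma,0)$ gives $\chi\in H^2_N$ with $\Phi-\chi\in H^2_0$, $\|\chi\|_{H^2}\le C\|\Phi\|_{H^2}$ and $\|\chi\|_{H^1}\le C\beta$. By \eqref{LN} and \eqref{om}, $\|(i\omega+L)(0,\chi)\|_{\cV'}\lesssim\delta^{-1}\beta$. Apply Step 1 to $y-(0,\chi)$.

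\emph{Step 3. Proof of (b).} Let $f=(f_1,f_2)=(i\omega+L)y$. We may assume $\|y\|_\cV=1$ and $\|f\|_{\cV'}\le\epsilon\le\|y\|^2$ with $0<\epsilon\le1$, and we must show $\|U\|_{L^2}\lesssim\epsilon^{1/18}$. Pairing $f$ with $y$ gives $|\omega|\,\|y\|\lesssim1$. Thus $f_2=i\omega\Phi+bU_1$ satisfies $\|f_2\|_{L^2}\le\epsilon$ and $\|f_2\|_{H^1}\lesssim1$.

If $|\omega|\le\epsilon^{1/4}$, then $\|U_1\|_{L^2}\lesssim\epsilon^{1/4}$. Extend $U$ by zero and write $U=\nabla^\perp\zeta$, with $\zeta\in H^2(\R^2)$ supported in a fixed ball. Then $\|\zeta\|_{L^2}\le C\|U_1\|_{L^2}$, so that $\|U\|_{L^2}^2\le C\|\zeta\|_{L^2}\|\zeta\|_{H^2}\lesssim\epsilon^{1/4}$.

If $|\omega|>\epsilon^{1/4}$, we use the no-slip condition. It gives $|\omega|\,\|\Phi\|_{L^2(\Gamma)}=\|f_2\|_{L^2(\Gamma)}\lesssim\epsilon^{1/2}$. Interpolation with $H^{3/2}(\Gamma)$ yields $\beta\lesssim\epsilon^{1/6}$. Now (a) with $\delta=\epsilon^{1/18}$ gives $\|y\|\lesssim\epsilon^{1/18}$.
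\end{proof}

We transfer these estimates to the time domain.

\begin{lemma}\label{time}
Let $I$ be an interval of length $\tau\le1$ and $I'$ its middle third. Suppose that $z=(U,\Phi)$ solves $z_s\pm\Lambda Lz=F$ on $I$, and that $\tn z+\|F\|_{L^2(I;\cV')}\le M$.
\begin{itemize}
\item[(a)] For $\Lambda^{-1/2}\le\delta\le1$,
\[
\|z\|_{L^2(I';\cH)}\lesssim(\delta+\Lambda^{-1}\tau^{-1/2})M+\delta^{-5}\|\Phi\|_{L^2(I;H^{-1/2}(\Gamma))}.
\]
\item[(b)] $\|U\|_{L^2(\Omega\times I)}\lesssim\Lambda^{-1/36}M$.
\item[(c)] For $0\le\kappa\le\tau/6$,
\[
\int_{I'}\|z(s)-z(s-\kappa)\|^2\,ds\lesssim\big(\Lambda^{-1/18}+(\kappa/\tau)^{1/2}\big)M^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be a cut-off function supported in $I$ and equal to $1$ at distance at least $l$ from the endpoints, with $\|\rho'\|_{L^2}\le Cl^{-1/2}$. Let $y(\xi)$ be the Fourier transform of $\rho z$ in $s$. Then
\[
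(\pm i\xi/\Lambda+L)\,y=\pm\Lambda^{-1}\big(\widehat{\rho F}+\widehat{\rho'z}\big).
\]
We apply Lemma \ref{res} for each $\xi$ and use Plancherel's theorem.

For (a), take $l=\tau/6$. Use Lemma \ref{res}(a), with the term $\widehat{\rho'z}$ placed in $\cH$, together with $(\delta\Lambda)^{-1}\le\delta$ and
\[
\delta^{-2}\|\Phi\|_{H^{1/2}(\Gamma)}\le C\delta\|\Phi\|_{H^2}+C\delta^{-5}\|\Phi\|_{H^{-1/2}(\Gamma)} .
\]

For (b), take $l=\Lambda^{-1/18}$; the claim is trivial if $\tau\le3l$. Lemma \ref{res}(b) gives $\|\rho U\|_{L^2}\lesssim\Lambda^{-1/18}l^{-1/2}M$, while $\|(1-\rho)U\|_{L^2}\le Cl^{1/2}M$.

For (c), take $l=\tau/6$. The left side is at most $C\int\min(1,\kappa^2\xi^2)\|y\|^2d\xi$. The frequencies $|\xi|\le\kappa^{-1/2}$ contribute at most $C\kappa M^2$. For the others, Lemma \ref{res}(c) gives
\[
\|y\|^2\le2\|\widehat{\rho U}\|_{L^2}^2+\kappa^{1/2}\|\widehat{\rho F}+\widehat{\rho'z}\|_{\cV'}\|y\|_\cV .
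\]
Integrate in $\xi$ and use (b).
\end{proof}

\subsection{Braking}
Fix $\sigma=10^{-4}$. We begin with the linear system.

\begin{lemma}\label{lin}
Let $I=[s_0,s_0+\tau]\subset[0,1/\gamma]$ with $\Lambda^{-1+2\sigma}\le\tau\le\Lambda^{-\sigma}$. For every $z_0\in\cH$ there is $\ell\in H^1_0(I;\cK)$ such that the solution of \eqref{LIN} with $z(s_0)=z_0$ satisfies
\[
\|z(s_0+\tau)\|\le\Lambda^{-1}\|z_0\|,\qquad\|\ell_s\|_{L^2(I;H^2)}\le\tau^{-8}\|z_0\| .
\]
\end{lemma}

\begin{proof}
Let $w=(U^*,\Phi^*)$ solve the adjoint system in reversed time,
\[
w_s+\tilde aAw-\Lambda Lw=0\ \text{ on }[0,\tau],\qquad\tilde a(s)=a(s_0+\tau-s).
\]
Since $J\ell=0$, Green's formula gives
\begin{equation}\label{dual}
\langle z(s_0+\tau),w(0)\rangle-\langle z_0,w(\tau)\rangle=-\int_I\int_\Gamma\partial_n\ell_s(s)\,\Phi^*(s_0+\tau-s).
\end{equation}
Let $\cO$ be the supremum of the right side over all $\ell\in H^1_0(I;\cK)$ with $\|\ell_s\|_{L^2(I;H^2)}\le1$. The map $\ell\mapsto\partial_n\ell$ is an isomorphism of $\cK$ onto $H^{1/2}(\Gamma)$, and $\ell_s$ is an arbitrary function with zero mean in time. Hence, if $\Phi^*_{\rm av}$ is the time average of $\Phi^*$,
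\begin{equation}\label{obs}
\|\Phi^*-\Phi^*_{\rm av}\|_{L^2(0,\tau;H^{-1/2}(\Gamma))}\lesssim\cO .
\end{equation}
We claim that
\begin{equation}\label{weakobs}
\|w(\tau)\|\le\Lambda^{-2}\|w(0)\|+\tau^{-8}\cO .
\end{equation}
This proves the lemma. Indeed, consider the convex set of final states obtained with $\|\ell_s\|_{L^2(I;H^2)}\le\tau^{-8}\|z_0\|$. By \eqref{dual} and the separation theorem, its distance from $0$ is at most $\Lambda^{-2}\|z_0\|$.

To remove the average in \eqref{obs} we take differences in time. Let $n=12/\sigma$ and $\tau'=\tau/(n+1)$, and on $[0,n\tau']$ put $w^+(s)=w(s+\tau')$ and $y=w^+-w$. Then
\[
y_s+\tilde aAy-\Lambda Ly=-\big(\tilde a(s+\tau')-\tilde a(s)\big)Aw^+,\qquad|\tilde a(s+\tau')-\tilde a(s)|\le\gamma\tau' .
\]
Since $\frac d{ds}\|w\|^2\le-\|w\|_\cV^2\le-\gamma\|w\|^2$, we have $\|y\|\ge\|w\|-\|w^+\|\ge\frac12\gamma\tau'\|w^+\|$. So the function $E=\|y\|^2+4(\gamma\tau')^2\|w^+\|^2$ satisfies
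\[
E\le17\|y\|^2,\qquad\frac{dE}{ds}\le-\tfrac12\|y\|_\cV^2-2(\gamma\tau')^2\|w^+\|_\cV^2 .
\]
Write $E_j=E(j\tau')$. On $[j\tau',(j+1)\tau']$ we can apply Lemma \ref{time}(a) to $y$, with $M=CE_j^{1/2}$ and $\delta=(\tau'\Lambda^{-\sigma})^{1/2}\ge\Lambda^{-1/2}$. Its left side is at least $c(\tau'E_{j+1})^{1/2}$, and \eqref{obs} controls the trace term. Thus
\[
E_{j+1}^{1/2}\lesssim\Lambda^{-\sigma/2}E_j^{1/2}+\tau^{-3}\Lambda^{5\sigma/2}\cO .
\]
As $\Lambda^\sigma\le\tau^{-1}$, this implies $E_{j+1}^{1/2}\le\Lambda^{-\sigma/3}E_j^{1/2}+\tau^{-6}\cO$. After $n$ steps,
\[
2\gamma\tau'\|w(\tau)\|\le E_n^{1/2}\le C\Lambda^{-4}\|w(0)\|+2\tau^{-6}\cO,
\]
and \eqref{weakobs} follows.
\end{proof}

\begin{proposition}\label{brake}
Suppose $\|z(0)\|\lesssim1$. There is $\ell\in H^1_0(0,1/\gamma;\cK)$ such that the solution of \eqref{NL} satisfies $\|z(1/\gamma)\|\le\exp(-\Lambda^{1-3\sigma})$.
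\end{proposition}

\begin{proof}
\emph{Step 1. From large to small data.} Let $\tau=\Lambda^{-\sigma}$, $M=\tau^{-8}$ and $\kappa=\Lambda^{-1/72}$. We will reach $\|z(s_1)\|\le\tau^{17}$ at a time $s_1\le2\tau$. The idea is to compare $z$ with a time average of a controlled linear solution, and to use that both velocities are small. In this proof a bar denotes the average $\bar f(s)=\kappa^{-1}\int_{s-\kappa}^sf$.

First solve \eqref{NL} on $[0,\tau]$ with $\ell=0$. By \eqref{EN}, Lemma \ref{time}(c) and Fubini's theorem, there is $s_0\in[\tau/3,2\tau/3]$ with
\begin{equation}\label{good}
\|z(s_0)-\bar z(s_0)\|^2+\|N\|^2_{L^2(s_0-\kappa,s_0;\cV')}\lesssim\kappa^{1/2}\tau^{-2}.
\end{equation}
Let $\ell$ be given by Lemma \ref{lin} for the datum $z(s_0)$ on $[s_0,s_0+\tau]$, extended by zero, and put $s_1=s_0+\tau+\kappa$. Define $Z=(U_Z,\Phi_Z)$ to be $z$ on $[0,s_0]$, and to be the solution of \eqref{LIN} with this control on $[s_0,s_1]$. Then $\tn Z\lesssim M$, and Lemma \ref{time}(b) applies to $Z$. Hence on $I=[s_0,s_1]$,
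\begin{equation}\label{Zbar}
\sup_I\|\bar Z\|_\cV\lesssim\kappa^{-1/2}M,\quad\sup_I\|\bar U_Z\|_{L^2}\lesssim\kappa^{-1/2}\Lambda^{-1/36}M,\quad\|\bar Z(s_1)\|\lesssim\Lambda^{-1}.
\end{equation}
Moreover $\bar\ell\in H^1_0(I;\cK)$, and
\[
\bar Z_s+aA\bar Z+\Lambda L\bar Z=-(0,\bar\ell_s)+R,\qquad R=-\overline{N1_{\{s<s_0\}}}+aA\bar Z-\overline{aAZ}.
\]
By \eqref{good} and $|a'|\le\gamma$, we have $\|R\|^2_{L^2(I;\cV')}\lesssim\kappa^{1/2}\tau^{-2}+\kappa^2M^2$.

We now continue the nonlinear solution $z$ from $s_0$ with the control $\bar\ell$. By \eqref{EN} and Lemma \ref{time}(b), $\|U\|_{L^2(\Omega\times I)}\lesssim\Lambda^{-1/36}M^2$. Since $\langle N,z\rangle=0$, the difference $e=z-\bar Z$ satisfies
\[
\frac12\frac d{ds}\|e\|^2+a\|e\|_\cV^2=\langle N,\bar Z\rangle-\langle R,e\rangle .
\]
H\"older's and Ladyzhenskaya's inequalities, \eqref{EN} and \eqref{Zbar} give
\begin{align*}
\int_I|\langle N,\bar Z\rangle|&\lesssim M^2\|\bar U_Z\|_{L^4(\Omega\times I)}+\|U\|_{L^2_sL^4_x}\|\nabla\Psi\|_{L^2_sL^4_x}\sup_I\|\bar Z\|_\cV\\
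&\lesssim\Lambda^{-1/72}\kappa^{-1/2}M^4 .
\end{align*}
Together with \eqref{good}, this yields $\|e(s_1)\|^2\lesssim\Lambda^{-1/144}\tau^{-32}$. Since $33\sigma<1/288$, we conclude that $\|z(s_1)\|\le\tau^{17}$.

\emph{Step 2. Small data.} Let $\tau$ be any number allowed in Lemma \ref{lin}, and suppose that $\|z(s')\|\le\tau^{17}$. Use in \eqref{NL} the control given by that lemma on $[s',s'+\tau]$. By \eqref{EN}, the nonlinear and linear solutions differ by $\lesssim\tau^{-16}\|z(s')\|^2\le\tau\|z(s')\|$. Therefore
\[
\|z(s'+\tau)\|\le\tfrac12\|z(s')\| .
\]
Starting at $s_1$, apply this $\lceil17\log_2\Lambda\rceil$ times with $\tau=\Lambda^{-\sigma}$. We reach $\|z\|\le\Lambda^{-17}$ before the time $1/(2\gamma)$. Then apply it $\lfloor\Lambda^{1-2\sigma}/(2\gamma)\rfloor$ times with $\tau=\Lambda^{-1+2\sigma}$, and set $\ell=0$ for the remaining time. This gives the stated bound.
\end{proof}

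\subsection{Releasing the brake}
The next lemma concerns the linearization at a one-dimensional profile whose gradient $B$ may have zeros of any order. The usual energy estimate gives the growth $e^{CK}$, which would not suffice. Primes denote derivatives in $x_1$, and $D$ is the projection of $\Omega$ on the $x_1$-axis.

\begin{lemma}\label{tear}
Let $I=[t_0,t_1]$ have length at most $1$, and let $B=B(x_1,t)$ satisfy $\|B\|_{C^3(\overline D\times I)}\le K$ with $K\ge1$. Suppose that $\dv\bu=0$, that $(\bu,\varphi)=0$ on $\Gamma$, and that
\begin{equation}\label{lintear}
\bu_t-\Delta\bu+\nabla P=-(B\Delta\varphi-B''\varphi)\be_1+F_1,\qquad\varphi_t-\Delta\varphi+Bu_1=F_2 .
\end{equation}
Then, with $C=C(\Omega)$,
\begin{multline*}
\|(\bu,\nabla\varphi)\|_{L^\infty(I;L^2)\cap L^2(I;H^1)}\\
\le e^{CK^{107/108}}\Big(\|(\bu,\nabla\varphi)(t_0)\|_{L^2}+\|F_1\|_{L^2(I;\bV')}+\|F_2\|_{L^2(\Omega\times I)}\Big).
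\end{multline*}
\end{lemma}

\begin{proof}
Put $q=B/K$, $\delta=K^{-1/9}$, and
\[
w_0=(q^2+\delta^6)^{1/2},\qquad w=w_0+\delta,\qquad W=w''/w,\qquad\eta=\varphi/w .
\]
From $w''=qq''/w_0+\delta^6q'^2/w_0^3$ we get $|W|\le C\delta^{-4}$ and $|W_t|\le C\delta^{-7}$. Consider
\[
Q=\int_\Omega(|\nabla\varphi|^2+W\varphi^2)=\int_\Omega w^2|\nabla\eta|^2 .
\]
Since $w$ does not depend on $x_2$, Poincar\'e's inequality in $x_2$ gives $\|\varphi\|_{L^2}^2\le CQ$. Thus $Q$ is equivalent to $\|\nabla\varphi\|_{L^2}^2$ up to factors $C\delta^{-4}$. Testing \eqref{lintear} with $\bu$ and $-\Delta\varphi+W\varphi$, we obtain
\begin{multline}\label{wen}
\frac12\frac d{dt}\big(\|\bu\|_{L^2}^2+Q\big)+\|\nabla\bu\|_{L^2}^2+\|\Delta\varphi\|_{L^2}^2=K\int(q''-Wq)\varphi u_1\\
+\int\big(\tfrac12W_t\varphi^2+W\varphi\Delta\varphi\big)+\langle F_1,\bu\rangle+\int F_2(W\varphi-\Delta\varphi).
\end{multline}
We claim that
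\begin{equation}\label{claim}
\|(q''-Wq)\varphi\|_{L^2}^2\le C\delta^{1/6}Q .
\end{equation}

Let $f$ be a function on $\overline D$ with $\|f\|_{C^2}\le1$. An integration by parts gives
\begin{equation}\label{elem}
\int_D\frac{\epsilon^2f'^2}{f^2+\epsilon^2}=\epsilon\int_D\big(\arctan(f/\epsilon)\big)'f'\le C\epsilon,\qquad\epsilon>0 .
\end{equation}
In particular $\int_{\{|f|\le\epsilon\}}f'^2\le C\epsilon$. Applying this to $f=q'$ and to $f=q$, we find
\begin{equation}\label{elem2}
\int_{\{|q|\le\epsilon\}}q''^2\le\int_{\{|q'|\le\epsilon^{1/3}\}}q''^2+\epsilon^{-2/3}\int_{\{|q|\le\epsilon\}}q'^2\le C\epsilon^{1/3}.
\end{equation}
Now $(q''-Wq)\varphi=(q''w-w''q)\eta$, and
\[
|q''w-w''q|=\Big|\Big(\delta+\frac{\delta^6}{w_0}\Big)q''-\frac{\delta^6qq'^2}{w_0^3}\Big|\le2\delta|q''|+\frac{\delta^3|q'|}{w_0}.
\]
Extend $\eta$ by zero and set $p(x_1)=\int\eta^2dx_2$. Then $\int_Dw^2p\le CQ$ and $\sup p\le C\|\eta\|_{H^1}^2\le C\delta^{-2}Q$. By \eqref{elem} with $\epsilon=\delta^3$,
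\[
\int_D\delta^6q'^2w_0^{-2}p\le C\delta Q .
\]
We split the other term according to whether $|q|>\delta^{1/2}$ or not, and use \eqref{elem2}:
\[
\int_D\delta^2q''^2p\le\delta\int_Dw^2p+CQ\int_{\{|q|\le\delta^{1/2}\}}q''^2\le C\delta^{1/6}Q .
\]
This proves \eqref{claim}. Hence the right side of \eqref{wen} is at most half of the dissipation plus
\[
C(K\delta^{1/12}+\delta^{-8})\big(\|\bu\|_{L^2}^2+Q\big)+C\|F_1\|_{\bV'}^2+C\|F_2\|_{L^2}^2 .
\]
Since $K\delta^{1/12}+\delta^{-8}\le2K^{107/108}$, Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}
By \eqref{start} and Proposition \ref{brake}, there is a controlled solution on $[0,T_1]$ with
\[
\|\bu(T_1)\|_{L^2}+\|(\theta-\Theta)(T_1)\|_{H^1}\le C\epsilon_1,\qquad\epsilon_1=\exp(-\Lambda^{1-3\sigma}).
\]
Let $T_2=T_1+1/m<3T/4$. Lemma \ref{cut} in dimension one gives a solution $\widetilde\Theta(x_1,t)$ of the heat equation on $[T_1,T_2]$ that equals $\Theta$ near $T_1$ and vanishes near $T_2$. The function $B=\partial_1\widetilde\Theta$ satisfies the hypothesis of Lemma \ref{tear} with $K\lesssim\Lambda$. Choose $\chi\in L^2(T_1,T_2;H^2)\cap H^1(T_1,T_2;L^2)$, with norm $\lesssim\epsilon_1$, that equals $(\theta-\Theta)(T_1)$ at $T_1$ and vanishes near $T_2$. On $[T_1,T_2]$ we impose $\theta=\widetilde\Theta+\chi$ on $\Gamma$.

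Put $\Psi=\theta-\widetilde\Theta$ and $\varphi=\Psi-\chi$. Then $(\bu,\varphi)$ solves \eqref{lintear} with
\begin{align*}
F_1&=-(B\Delta\chi-B''\chi)\be_1-\dv(\bu\otimes\bu+\nabla\Psi\otimes\nabla\Psi),\\
F_2&=\Delta\chi-\chi_t-\bu\cdot\nabla\Psi .
\end{align*}
Let $Y(t)$ be the norm of $(\bu,\nabla\varphi)$ in $L^\infty(T_1,t;L^2)\cap L^2(T_1,t;H^1)$. It is continuous in $t$, and $Y(T_1)\le C\epsilon_1$. Lemma \ref{tear} and Ladyzhenskaya's inequality give
\[
Y\le G(\epsilon_1+Y^2),\qquad G=\exp(\Lambda^{1-1/200}).
\]
Since $3\sigma<1/200$, we have $G^2\epsilon_1\to0$ as $m\to\infty$. By continuity, $Y(T_2)\le2G\epsilon_1$. After $T_2$ we impose $\theta=0$ on $\Gamma$, so that $\|(\bu,\nabla\theta)\|_{L^2}$ does not increase. For large $m$ we thus obtain a solution $(\bu^\flat,\theta^\flat)$ on $[0,T]$ whose final state has norm at most $\varepsilon/2$, with $\theta^\flat=0$ on $\Gamma\times[3T/4,T]$.

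It remains to smooth the control. Let $\chi^0=e^{t\Delta}\sE\theta_0$, where $e^{t\Delta}$ is the heat semigroup of $\R^2$. The function $\theta^\flat-\chi^0\in X_T$ vanishes at $t=0$. So it is the limit in $X_T$ of functions $\chi_j\in C^\infty(\overline{Q_T})$ that vanish near $t=0$. Let $\rho(t)$ be smooth, equal to $1$ on $[0,3T/4]$ and to $0$ near $T$. Then $\rho(\chi^0+\chi_j)\to\rho\theta^\flat$ in $X_T$, and $\rho\theta^\flat$ has the same initial and boundary values as $\theta^\flat$. By Lemma \ref{wp}, the trace $g$ of $\rho(\chi^0+\chi_j)$ has all the required properties for large $j$.
\qed

\section{Local exact controllability}

In this section the director is $\Sp^2$-valued. As in \cite{LWZZ}, a strong solution is one with $\bu\in L^\infty_t\bV\cap L^2_tH^2_x$ and $\bd\in L^\infty_tH^2_x\cap L^2_tH^3_x$.

\begin{theorem}\label{local}
For every $T>0$ and $\be\in\Sp^2$ there is $\varepsilon>0$ with the following property. Let $\bu_0\in\bV$ and $\bd_0\in H^2(\Omega,\Sp^2)$ satisfy $\bd_0=\be$ on $\Gamma$ and
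\[
\|\bu_0\|_{H^1}+\|\bd_0-\be\|_{H^2}\le\varepsilon .
\]
Then there is $\bh\in C^\infty(\Gamma\times[0,T],\Sp^2)$, equal to $\be$ near $t=0$ and near $t=T$, with $|\bh-\be|\le1$, such that \eqref{EL}--\eqref{IC} has a strong solution on $[0,T]$ with $(\bu,\bd)(T)=(0,\be)$. If $\bd_0$ takes values in a great circle through $\be$, then so do $\bh$ and $\bd$.
\end{theorem}

\subsection{Control of the Stokes system by caloric forces}
Let $\sA$ be the Stokes operator on $\bH$ and $\lambda_1>0$ its first eigenvalue. For a compact interval $I$, let $\cC(I)$ be the space of smooth solutions of the heat equation on $\overline\Omega\times\R$ that vanish for $t\notin I$. No boundary condition is imposed on them. Below, $0<\tau\le1$ and $\tau_0=\tau/16$.

\begin{lemma}\label{cascade}
Let $\bv_\tau\in\bH$ and $\bv(t)=e^{-(\tau-t)\sA}\bv_\tau$. There is $G\in\cC([0,\tau_0])$ such that $\|G\|_{C^k}\le e^{C_k/\tau^2}\|\bv_\tau\|_{L^2}$ for every $k$, and
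\[
\iint\partial_t\nabla^\perp G\cdot\bv\,dx\,dt\ge c\tau^2\|\bv(0)\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Fix a Gevrey function $\varrho_0\ge0$ of order $3/2$, not identically zero, supported in $(0,1)$. Put $\varrho(t)=\varrho_0(t/\tau_0)$ and
\[
\mathsf k(t,s)=\sum_{n\ge0}\varrho^{(n)}(t)\frac{s^{2n}}{(2n)!},\qquad\beta(\xi)=\int\varrho(t)e^{\xi t}dt .
\]
Since $|\varrho^{(n)}|\le C(C/\tau)^n(n!)^{3/2}$, the $C^k$ norm of $\mathsf k$ for $s$ in a fixed bounded set is at most $e^{C_k/\tau^2}$. Also, for $\xi\ge0$,
\begin{equation}\label{kernel}
\mathsf k_t=\mathsf k_{ss},\qquad\int\mathsf k(t,s)e^{\xi t}dt=\beta(\xi)\cos(s\sqrt\xi),\qquad c\tau\le\beta(\xi)\le Ce^{\xi\tau_0}.
\end{equation}
Define
\[
f=\sA\beta(\sA)e^{-\tau\sA}\bv_\tau,\qquad Y(s)=\cos(s\sqrt{\sA})f,\qquad\zeta=\curl Y .
\]
Then $\|\nabla f\|_{L^2}\ge c\tau\|\bv(0)\|_{L^2}$, and each $C^k$ norm of $Y$ on $\overline\Omega\times\R$ is at most $C_k\tau^{-C_k}\|\bv_\tau\|_{L^2}$. The vorticity solves $\zeta_{ss}=\Delta\zeta$ in $\Omega$, and
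\[
\|\zeta\|_{L^2}=\|\nabla Y\|_{L^2}\le\|\nabla f\|_{L^2},\qquad\|Y\|_{L^2}+\|Y_s\|_{L^2}\le C\|\nabla f\|_{L^2}.
\]

We construct a solution of the wave equation in $\Omega$ that has compact support in $s$ and is well correlated with $\zeta$. Let $D'\supset\overline\Omega$ be a ball. The wave equation in $D'$ is exactly controllable from the boundary in $L^2\times H^{-1}$, in some time $l_0$ \cite{Li1}. So there are uniformly bounded operators $S(s):H^{-1}(D')\to L^2(D')$ such that $S(s)F$ solves the wave equation in $D'$ for $s>0$, has initial data $(0,F)$, and vanishes for $s\ge l_0$. For $l\ge1$ let $\rho(s)=\rho_0(s/l)$, where $\rho_0\in C_0^\infty(-2,2)$ is nonnegative and equal to $1$ on $[-1,1]$. Put
\begin{gather*}
F=2\rho'\curl\sE Y_s+\rho''\curl\sE Y,\\
W_c(s)=\int_0^{l_0}S(s')F(s-s')\,ds',\qquad W=\rho\zeta-W_c .
\end{gather*}
Then $(\partial_s^2-\Delta)W_c=F$ in $D'$. Hence $W_{ss}=\Delta W$ in $\Omega$, and $W=0$ for $|s|\ge2l+l_0$. Since $\|F(s)\|_{H^{-1}}\le Cl^{-1}\|\nabla f\|_{L^2}$, the same bound holds for $\|W_c(s)\|_{L^2}$. Thus $|\iint W_c\zeta|\le C\|\nabla f\|_{L^2}^2$, with $C$ independent of $l$. On the other hand, an eigenfunction expansion gives
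\[
\int\rho\|\zeta\|_{L^2}^2\,ds\ge\big(l-\lambda_1^{-1/2}\big)\|\nabla f\|_{L^2}^2 .
\]
We fix $l=l(\Omega)$ so large that $\iint W\zeta\ge\|\nabla f\|_{L^2}^2$. As in Lemma \ref{cut}, $W$ is smooth on $\overline\Omega\times\R$, with $\|W\|_{C^k}\le C_k\tau^{-C_k}\|\bv_\tau\|_{L^2}$.

Now let $G(x,t)=\int\mathsf k(t,s)W(x,s)\,ds$. It belongs to $\cC([0,\tau_0])$ and has the stated bounds. Since $\bv_t=\sA\bv$ vanishes on $\Gamma$, integration by parts and \eqref{kernel} give
\[
\iint\partial_t\nabla^\perp G\cdot\bv\,dx\,dt=\iint G\curl\sA\bv\,dx\,dt=\iint W\zeta\,dx\,ds\ge\|\nabla f\|_{L^2}^2 .\qedhere
\]
\end{proof}

We will have to produce the two components of the force at different times.

\begin{lemma}\label{stokes}
There is an absolute constant $n_0\ge1$ with the following property. For $k\ge1$, $0<\delta\le1$ and $\bu_0\in\bH$, there are $\vartheta_1\in\cC([\tau_0,3\tau_0])$ and $\vartheta_2\in\cC([5\tau_0,7\tau_0])$ with
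\[
\|\vartheta_i\|_{C^k}\le\delta^{-n_0}e^{C_k/\tau^2}\|\bu_0\|_{L^2},
\]
such that the solution of
\begin{equation}\label{St}
\bu_t+\sA\bu=-\sP(\partial_t\vartheta_1,\partial_t\vartheta_2),\qquad\bu(0)=\bu_0,
\end{equation}
satisfies $\|\bu(\tau)\|_{L^2}\le\delta\|\bu_0\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\bv$ be as in Lemma \ref{cascade}, with $\|\bv_\tau\|_{L^2}=1$. Let $\cO\le C$ be the supremum of $\iint(\partial_t\vartheta_1,\partial_t\vartheta_2)\cdot\bv$ over all admissible pairs with $\|\vartheta_i\|_{C^k}\le1$. For $\vartheta\in\cC([0,\tau_0])$ with $\|\vartheta\|_{C^k}\le1$, the functions
\[
g_i(t')=\iint\partial_t\vartheta(x,t)\,v_i(x,t+t')\,dx\,dt,\qquad i=1,2,
\]
are holomorphic in $\{\operatorname{Re}t'<15\tau_0\}$ and bounded there by $C$. We have $|g_1|\le\cO$ on $[\tau_0,2\tau_0]$ and $|g_2|\le\cO$ on $[5\tau_0,6\tau_0]$. The two-constants theorem gives $|g_i(0)|\le C\cO^p$, where $p\in(0,1)$ is absolute by scale invariance. Apply this to the normalized components of $\nabla^\perp G$ from Lemma \ref{cascade}. We get $\|\bv(0)\|_{L^2}^2\le e^{C_k/\tau^2}\cO^p$. By Young's inequality,
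\[
\|\bv(0)\|_{L^2}\le\tfrac12\delta+\delta^{-n_0}e^{C_k/\tau^2}\cO,\qquad n_0=2/p-1 .
\]
The separation theorem concludes the proof, as in Lemma \ref{lin}.
\end{proof}

\subsection{One nonlinear step}
By a rotation of $\Sp^2$ we may assume that $\be=(1,0,0)$, and that the great circle in Theorem \ref{local}, if there is one, is the equator. Near $\be$ write $\bd=(\cos\alpha\cos\theta,\cos\alpha\sin\theta,\sin\alpha)$. Then \eqref{EL} becomes
\begin{equation}\label{chart}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\Delta\bu+\nabla P=-\dv(\cos^2\!\alpha\,\nabla\theta\otimes\nabla\theta+\nabla\alpha\otimes\nabla\alpha),\\
\theta_t+\bu\cdot\nabla\theta-\Delta\theta=-2\tan\alpha\,\nabla\alpha\cdot\nabla\theta,\\
\alpha_t+\bu\cdot\nabla\alpha-\Delta\alpha=\sin\alpha\cos\alpha\,|\nabla\theta|^2,
\end{cases}
\end{equation}
with $\dv\bu=0$. Let $\cB=W^{5/3,6}(\Omega)\subset C^1(\overline\Omega)$. Let $\cW$ be the parabolic Sobolev space $W^{2,1}_6$, with the norm of $L^\infty_t\cB$ added to its norm. The Stokes and heat equations with zero boundary values have maximal regularity from $L^6$ to $\cW$, with trace space $\cB$ \cite{So,LSU}. The constants are uniform on time intervals of length at most $2$. On a ball of small radius $r$ in $\cW$, the nonlinear terms of \eqref{chart} are Lipschitz into $L^6$ with constant $Cr$.

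\begin{lemma}\label{step}
There is $c_0>0$, and for each $k\ge3$ there is $\varepsilon_k>0$, such that the following holds for $0<\varepsilon\le\varepsilon_k$ and $\tau=|\log\varepsilon|^{-1/4}$. Let $(\bu_0,\theta_0,\alpha_0)$ vanish on $\Gamma$, with $\dv\bu_0=0$ and $\|(\bu_0,\theta_0,\alpha_0)\|_\cB\le\varepsilon$. Then there are boundary values for $(\theta,\alpha)$ in $C_0^\infty(\Gamma\times(0,2\tau))$, with $C^k$ norm at most $\varepsilon^{1/4}$, such that \eqref{chart} has a solution on $[0,2\tau]$ with $\bu|_\Gamma=0$ and
\[
\|(\bu,\theta,\alpha)\|_\cW\le\varepsilon^{1/4},\qquad\|(\bu,\theta,\alpha)(2\tau)\|_\cB\le\varepsilon^{1+c_0}.
\]
If $\alpha_0=0$, then $\alpha\equiv0$.
\end{lemma}

\begin{proof}
For fixed $k$ we have $e^{C_k/\tau^2}=\varepsilon^{-o(1)}$ as $\varepsilon\to0$. Put $c_0=1/(200n_0)$, and let $\vartheta_1,\vartheta_2$ be given by Lemma \ref{stokes} with $\delta=\varepsilon^{2c_0}$. Let $\bu^a$ solve \eqref{St} on $[0,2\tau]$. Then
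\[
\|\vartheta_i\|_{C^k}+\|\bu^a\|_\cW\le\varepsilon^{0.98},\qquad\|\bu^a(2\tau)\|_\cB\le C\tau^{-1}\varepsilon^{1+2c_0}.
\]
Apply Lemma \ref{cut} to the solutions of the Dirichlet heat equation with data $\theta_0$ and $\alpha_0$. This gives solutions $\theta^0,\alpha^a$ of the heat equation, of size $\varepsilon^{1-o(1)}$, that vanish for $t\ge\tau$ and whose boundary values vanish near $t=0$.

The same lemma in dimension one switches the function $x_i$ off, and by subtraction it also switches it on. So there are solutions $\xi_i(x_i,t)$ of the heat equation, with $C^k$ norms $\varepsilon^{-o(1)}$, such that
\begin{align*}
&\xi_1=x_1\ \text{ for }t\in[\tau_0,3\tau_0],&&\xi_1=0\ \text{ outside a compact subset of }(0,4\tau_0),\\
&\xi_2=x_2\ \text{ for }t\in[5\tau_0,7\tau_0],&&\xi_2=0\ \text{ outside a compact subset of }(4\tau_0,8\tau_0).
\end{align*}
Put $\xi=\xi_1+\xi_2$, $\vartheta=\vartheta_1+\vartheta_2$, and
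\[
\theta^a=\theta^0+\varepsilon^{1/3}\xi+\varepsilon^{-1/3}\vartheta .
\]
This function solves the heat equation, and $\|\theta^a\|_\cW\le\varepsilon^{0.33}$. At each time $\xi$ depends on one variable, so $\Delta\xi\nabla\xi$ is a gradient. By the choice of the supports,
\[
\Delta\vartheta\,\nabla\xi+\Delta\xi\,\nabla\vartheta=(\partial_t\vartheta_1,\partial_t\vartheta_2).
\]
Thus the cross term in $-\Delta\theta^a\nabla\theta^a$ is exactly the force in \eqref{St}.

All other nonlinear terms of \eqref{chart}, evaluated at $(\bu^a,\theta^a,\alpha^a)$, are small in $L^6$. The term quadratic in $\varepsilon^{-1/3}\vartheta$ is $O(\varepsilon^{1.29})$. Each remaining term contains one of $\bu^a,\theta^0,\alpha^a$ and at least one more small factor, so it is $O(\varepsilon^{0.98+0.33})$. Hence $(\bu^a,\theta^a,\alpha^a)$ solves \eqref{chart} with an error of norm at most $\varepsilon^{5/4}$. The contraction principle gives an exact solution with the same initial and boundary values, at distance at most $C\varepsilon^{5/4}$ in $\cW$. Since $\theta^a(2\tau)=\alpha^a(2\tau)=0$, the stated bounds follow for small $\varepsilon$. If $\alpha_0=0$, then $\alpha^a=0$ and the iteration preserves $\alpha=0$.
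\end{proof}

\subsection{Proof of Theorem \ref{local}}
On $[0,T/2]$ take $\bh=\be$. By maximal $L^p$-regularity and the usual bootstrap for small data, the strong solution exists on this interval, and $\|(\bu,\theta,\alpha)(T/2)\|_\cB\le\epsilon_0$, where $\epsilon_0\to0$ as $\varepsilon\to0$. If $\alpha=0$ initially, it remains zero.

Let $\epsilon_{j+1}=\epsilon_j^{1+c_0}$ and $\tau_j=|\log\epsilon_j|^{-1/4}$. For small $\varepsilon$ we can choose integers $k_j\ge3$ with $k_j\to\infty$ and $\epsilon_j\le\varepsilon_{k_j}$. Apply Lemma \ref{step} with $\epsilon_j$ and $k_j$ on consecutive intervals of length $2\tau_j$. Their total length is $C|\log\epsilon_0|^{-1/4}$, which is less than $T/2$ for small $\varepsilon$. They accumulate at a time $T_*<T$.

Since $\sum_j\epsilon_j^{1/4}<\infty$, the solution belongs to $\cW$ on $[T/2,T_*]$, and it tends to zero as $t\uparrow T_*$. The boundary values vanish near each junction, and all their derivatives tend to zero as $t\uparrow T_*$. We extend the solution and the boundary values by zero to $[T_*,T]$. This gives a smooth control and a solution in $\cW$ on $[T/2,T]$, which is strong by parabolic regularity.
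\qed

\section{Global exact controllability}

We now combine the two previous sections. We use the following case of \cite[Theorem 3.1]{LWZZ}. If $(\bu_0,\bd_0)\in\bV\times H^2(\Omega,\Sp^2_+)$, $\bh\in C^\infty(\Gamma\times[0,T],\Sp^2_+)$ and $\bh(\cdot,0)=\bd_0|_\Gamma$, then \eqref{EL}--\eqref{IC} has a unique strong solution on $[0,T]$, and its director takes values in $\Sp^2_+$.

\subsection{Planar directors in small time}

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded, connected, smooth domain, and let $T>0$, $\bu_0\in\bH$ and $\theta_0\in H^1(\Omega)$. There is $g\in C^\infty(\Gamma\times(0,T])$, the trace of a function in $X_T$ with initial value $\theta_0$, such that the unique solution of \eqref{PL} satisfies $\bu(T)=0$ and $\theta(T)=0$. Thus $\bh=(\cos g,\sin g,0)$ steers \eqref{EL}--\eqref{IC} from $\big(\bu_0,(\cos\theta_0,\sin\theta_0,0)\big)$ exactly to $\big(0,(1,0,0)\big)$ in time $T$. If $\theta_0\in C^\infty(\overline\Omega)$, then one can take $g\in C^\infty(\Gamma\times[0,T])$.
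\end{theorem}

\begin{proof}
Apply Theorem \ref{approx} on $[0,T/3]$ with a small $\varepsilon$, and then keep $g=0$. The energy identity gives
\[
\int_{T/3}^{T/2}\big(\|\nabla\bu\|_{L^2}^2+\|\Delta\theta\|_{L^2}^2\big)\,dt\le\varepsilon^2 .
\]
So there is $t_*\in(T/3,T/2)$ with $\|\bu(t_*)\|_{H^1}+\|\theta(t_*)\|_{H^2}\le C(\Omega,T)\varepsilon$. For small $\varepsilon$, Theorem \ref{local} steers this state to $(\bu,\theta)=(0,0)$ in time $T/2$, through planar directors. Extend by zero up to $T$. By Lemma \ref{wp}, the trajectory so obtained is the solution for the resulting control.
\end{proof}

Adding a constant to $\theta$ shows that any constant planar director can be taken as the target. The result also persists under small perturbations out of the plane.

\begin{corollary}\label{near}
Let $T>0$, $\bu_0\in\bV\cap C^\infty(\overline\Omega)$, $\theta_0\in C^\infty(\overline\Omega)$ and $\bd_0=(\cos\theta_0,\sin\theta_0,0)$. There is $\varepsilon>0$ such that every $\widetilde\bu_0\in\bV$ and $\widetilde\bd_0:\Omega\to\Sp^2$ with $\widetilde\bd_0=\bd_0$ on $\Gamma$ and $\|(\widetilde\bu_0-\bu_0,\widetilde\bd_0-\bd_0)\|_\cB\le\varepsilon$ can be steered exactly to $\big(0,(1,0,0)\big)$ in time $T$ by a smooth control.
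\end{corollary}

\begin{proof}
The equator lies in $\Sp^2_+$, so the control in the previous proof has a strong solution. Its third component solves a linear parabolic equation with zero data, so it is the planar trajectory constructed there. By maximal regularity it belongs to $\cW$. Solutions of \eqref{chart} in $\cW$ depend continuously on the initial data in $\cB$. Use the same control for the perturbed data. On $[T/3,T/2]$ the perturbed solution is then close to the planar one in $L^2_tH^2_x$, and its boundary value is constant. So it satisfies the hypothesis of Theorem \ref{local} at some $t_*<T/2$.
\end{proof}

\subsection{Directors in a hemisphere}

\begin{theorem}\label{hemi}
Let $\bu_0\in\bV$ and $\bd_0\in H^2(\Omega,\Sp^2_+)$, with $\bd_0|_\Gamma$ smooth, and let $\be_3=(0,0,1)$. There are $T>0$ and $\bh\in C^\infty(\Gamma\times[0,T],\Sp^2_+)$ with $\bh(\cdot,0)=\bd_0|_\Gamma$ such that the strong solution of \eqref{EL}--\eqref{IC} satisfies $(\bu,\bd)(T)=(0,\be_3)$.
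\end{theorem}

\begin{proof}
Let $\rho:[0,\infty)\to[0,1]$ be smooth, with $\rho(0)=0$ and $\rho=1$ for $t\ge1$. Take as boundary value the normalization of $(1-\rho)\bd_0+\rho\be_3$, which does not vanish. The strong solution exists for all time. For $t\ge1$ the function $w=1-d^3\ge0$ vanishes on $\Gamma$ and satisfies
\[
w_t+\bu\cdot\nabla w-\Delta w=-|\nabla\bd|^2d^3\le0 .
\]
The divergence free drift drops out of all $L^p$ energy estimates. So Nash's argument \cite{Na} gives $\|w(t)\|_{L^\infty}\le C(t-1)^{-1}$, and $\bd\to\be_3$ uniformly. By the Gagliardo-Nirenberg inequality, $\|\nabla\bd\|_{L^4}^4\le C\|\bd-\be_3\|_{L^\infty}^2\|\Delta\bd\|_{L^2}^2$. Hence for large $t$,
\[
\|\Delta\bd+|\nabla\bd|^2\bd\|_{L^2}^2=\|\Delta\bd\|_{L^2}^2-\|\nabla\bd\|_{L^4}^4\ge\tfrac12\|\Delta\bd\|_{L^2}^2 .
\]
The energy identity for constant boundary values shows that $\|\nabla\bu\|_{L^2}^2+\|\Delta\bd+|\nabla\bd|^2\bd\|_{L^2}^2$ is integrable on $(1,\infty)$. Therefore $\|\bu\|_{H^1}+\|\bd-\be_3\|_{H^2}$ is arbitrarily small at some time. Apply Theorem \ref{local} with $\be=\be_3$. Its control satisfies $|\bh-\be_3|\le1$, so it stays in $\Sp^2_+$.
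\end{proof}

\begin{remark}
1) Consider the cost functional (1.4) of \cite{LWZZ} with only the two terminal terms and with the target $(0,\be_3)$. For the data and the time $T$ of Theorem \ref{hemi}, its minimum is zero as soon as the admissible ball of controls is large enough.

2) Any two points of $\Sp^2$ lie on a great circle. So, by Theorem \ref{main} and a rotation, every constant state can be steered to every other one in an arbitrarily short time. In particular, the target $\be_3$ in Theorem \ref{hemi} can be replaced by any $\be\in\Sp^2$, if the control may leave the hemisphere.

3) We do not know whether $T$ can be taken arbitrarily small for general non-planar data, or whether the hemisphere condition can be removed from Theorem \ref{hemi}. Our controls act on the whole of $\Gamma$ and are very large in Section 2. Control from a part of the boundary, and the case $\nu\ne\mu$, are not treated here.
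\end{remark}

\end{document}
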